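\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem-introduction}{Theorem}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cU{{\mathcal U}}
\def\p{p_{*(2)}}
\def\dbar{\overline{\partial}}
\def\uD{\underline{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\title[Mixed Hodge structures on $l^{2}$-cohomology through currents]{Mixed Hodge structures on the $l^{2}$-cohomology of coverings through currents and the $\partial\dbar$-lemma.}
\author{Claude}
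\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dingoyan's theorem that the $l^{2}$-cohomology of the complement of a normal crossing divisor, in a covering of a compact K\"ahler manifold, carries a mixed Hodge structure modulo torsion.

One complex of currents carries the real structure and both filtrations. The $\partial\dbar$-lemma reduces it in two steps to the Gysin complex, on which the theorem can be read off.
\end{abstract}

\maketitle

\section{introduction.}

\subsection{}
Let $p:\tilde X\to X$ be a covering of a compact K\"ahler manifold. The square integrable harmonic forms on $\tilde X$ split according to type. When the covering is Galois, they also have a finite von Neumann dimension (Atiyah \cite{Ati}, Gromov \cite{Gro}). Exact sequences, however, involve the unreduced $l^{2}$-cohomology, which is in general larger than the harmonic space and need not have a Hodge decomposition.

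Dingoyan \cite{Din} removed the discrepancy by passing to a quotient of the category of modules over the von Neumann algebra of the covering group. He proved that Deligne's mixed Hodge structure \cite{Del} on the complement of a normal crossing divisor then has an $l^{2}$-analogue. Eyssidieux \cite{Eys} recast this result in the language of $\mathcal D$-modules and extended it to variations of Hodge structure; see also Jean \cite{Jea} for curves. This article gives a simpler proof of Dingoyan's theorem, which is Theorem \ref{mixed} below. Theorems \ref{pure} and \ref{galois} are its two companions in \cite{Din}, and we prove them as well.

\subsection{}
Coverings have countable fibres and may be disconnected. We fix a group $G$ of deck transformations acting freely on the fibres, and call the covering Galois if this action is transitive. Let $N(G)$ be the von Neumann algebra of $G$ and let $\tau$ be a real torsion theory (\ref{torsion}). We write ``mod $\tau$'' for ``in the quotient category $\Mod(N(G))_{/\tau}$''. The $l^{2}$-direct image $\p$ of Campana--Demailly \cite{CamDem} is recalled in \ref{sheaves}.

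A covering $p:\tilde Y\to Y$ of a compact complex manifold has a Hodge to De Rham spectral sequence
$$E_{1}^{a,b}=H^{b}(Y,\p\Omega^{a})\Rightarrow \HH^{a+b}(Y,\p\Omega^{\cdot})\simeq H^{a+b}(Y,\p\CC).$$
We call the covering \emph{$\tau$-pure} if, mod $\tau$, this sequence degenerates at $E_{1}$ and its filtration defines a Hodge structure of weight $k$ on $H^{k}(Y,\p\RR)$ for every $k$.

\begin{theorem-introduction}\label{pure}
Let $p:\tilde Y\to Y$ be a covering of a compact hermitian manifold.
\begin{enumerate}
\item[1)] The $N(G)$-modules $H^{b}(Y,\p\Omega^{a})$ and $\HH^{k}(Y,\p\Omega^{\cdot})$ are isomorphic to the unreduced $l^{2}$-cohomology groups $H^{a,b}_{\dbar(2)}(\tilde Y)$ and $H^{k}_{d(2)}(\tilde Y)$.
\item[2)] If the metric is K\"ahler and $\overline{\im\dbar}/\im\dbar$ is a torsion module, then the covering is $\tau$-pure. The Hodge decomposition is given by the harmonic spaces: $\bigoplus_{a+b=k}\cH^{a,b}_{(2)}(\tilde Y)\to H^{k}_{d(2)}(\tilde Y)$ is an isomorphism mod $\tau$.
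\end{enumerate}
\end{theorem-introduction}

\subsection{}
Let $D=D_{1}\cup\ldots\cup D_{r}$ be a normal crossing divisor in $X$ with smooth components, and let $U=X\setminus D$. Write $\uD_{l}$ for the disjoint union of the $l$-fold intersections of the components, with $\uD_{0}=X$. The complex $\p\Omega^{\cdot}_{X}(\log D)$ has a weight filtration $W$ and a Hodge filtration $F$ (\ref{local}).

\begin{theorem-introduction}\label{mixed}
Let $p:\tilde X\to X$ be a covering of a compact complex manifold.
\begin{enumerate}
\item[1)] There is an isomorphism of $N(G)$-modules
$$\HH^{k}(X,\p\Omega^{\cdot}_{X}(\log D))\simeq H^{k}(U,\p\CC).$$
\item[2)] Suppose that all the coverings $p^{-1}(\uD_{l})\to\uD_{l}$ are $\tau$-pure. Then, mod $\tau$:
\begin{enumerate}
\item[i)] The spectral sequence of $W$, with $E_{1}^{-l,k+l}\simeq H^{k-l}_{d(2)}(p^{-1}(\uD_{l}))$, degenerates at $E_{2}$.
\item[ii)] The spectral sequence of $F$, with $E_{1}^{a,b}=H^{b}(X,\p\Omega^{a}_{X}(\log D))$, degenerates at $E_{1}$.
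\item[iii)] The filtration induced by $W$ on $H^{k}(U,\p\CC)$ is real. With $W[k]_{m}=W_{m-k}$, the triple $(H^{k}(U,\p\RR),W[k],F)$ is a mixed Hodge structure.
\end{enumerate}
\end{enumerate}
\end{theorem-introduction}

The hypothesis in 2) is the one of \cite{Din}, namely that the strata behave as in Theorem \ref{pure}; see also Remark \ref{example}. For Galois coverings of K\"ahler manifolds it holds for the two standard torsion theories $\tau_{\dim}$ and $\tau_{\cU(G)}$.

\begin{theorem-introduction}\label{galois}
Suppose that $X$ is compact K\"ahler, that $p$ is Galois, and that $\tau$ is $\tau_{\dim}$ or $\tau_{\cU(G)}$. Then the hypothesis of Theorem \ref{mixed}, 2) holds. Mod $\tau$, the module $Gr^{W[k]}_{k+l}H^{k}(U,\p\CC)$ is the homology of the Gysin sequence of harmonic spaces
$$\cH^{k-l-2}_{(2)}(p^{-1}(\uD_{l+1}))\to\cH^{k-l}_{(2)}(p^{-1}(\uD_{l}))\to\cH^{k-l+2}_{(2)}(p^{-1}(\uD_{l-1})),$$
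and $Gr_{F}^{a}H^{a+b}(U,\p\CC)\simeq\cH^{0,b}_{(2)}(\tilde X,p^{*}\Omega^{a}_{X}(\log D))$.
\end{theorem-introduction}

\subsection{}
The proof in \cite{Din} builds a cohomological mixed Hodge complex. This takes Godement resolutions, the $\dbar$-Neumann operator, and the exactness and Stein vanishing theorems for $\p$. It then applies the strictness of morphisms of Hodge structures and Deligne's lemma of two filtrations in the quotient category. Identifying $d_{1}$ with the Gysin map takes a further resolution, based on Malgrange's theory of ideals of smooth functions.

None of these tools is used here. Iterated residues map the logarithmic complex to a complex $K$ of currents on the strata. On $K$ the conjugation and both filtrations are explicit, and the Gysin map is a summand of the differential. Since that summand anticommutes with the part $d'=\pm\partial$ of the differential, there are morphisms of complexes
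$$K\longleftarrow\Ker d'\longrightarrow\Ker d'/\im d'.$$
By the $\partial\dbar$-lemma they are bifiltered quasi-isomorphisms. In the last complex only the Gysin differential survives, and the two filtrations come from gradings. Assertions i), ii) and iii) follow together.

\subsection{}
The ingredients are classical. Complexes of currents on the strata were used by Fujiki \cite{Fuj} for duality of mixed Hodge structures and by Jannsen \cite{Jan} for Deligne homology. Lemma \ref{ddbar} and the diagram above, for a single manifold, are due to Deligne--Griffiths--Morgan--Sullivan \cite[\S 5--6]{DGMS}. The functoriality of that diagram is exploited in \cite{GNPR}. For the trivial covering, Griffiths--Schmid \cite{GriSch} used the $\partial\dbar$-lemma to degenerate weight spectral sequences, and Liu--Rao--Wan \cite{LRW} proved ii) with currents and iterated Green operators. Morgan \cite{Mor} deduced from Deligne's theory that the logarithmic complex is equivalent to its $E_{1}$-term. Our contribution is to obtain this equivalence first, in a form valid in any abelian category, and to derive the whole $l^{2}$-theorem from it. The statement of Lemma \ref{multiplier} is Dingoyan's; we give a direct proof.

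\section{preliminaries.}

\subsection{Torsion theories and real structures.}\label{torsion}
The algebra $N(G)$ is the complexification of its subalgebra $N(G,\RR)$ of real operators. A conjugation on an $N(G)$-module is an antilinear, $N(G,\RR)$-linear involution. A submodule stable under it is the complexification of its real part.

A torsion theory $\tau$ is given by a class of $N(G)$-modules, called torsion, which is closed under submodules, quotients and extensions. It is real if this class is also closed under passage to the conjugate module. The quotient category is abelian, and the functor to it is exact and annihilates exactly the torsion modules \cite[Chap.~III]{Gab}. For real $\tau$, the conjugate of an isomorphism mod $\tau$ is again one.

The torsion modules of $\tau_{\cU(G)}$ are those with $\cU(G)\otimes_{N(G)}M=0$, where $\cU(G)$ is the algebra of affiliated operators. The torsion modules of $\tau_{\dim}$ are those of dimension zero, that is, those with no nonzero finitely generated projective submodule \cite[Chap.~6 and 8]{Luc}. Both theories are real.

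We use the following terminology, valid in any abelian category \cite[1.2 and 1.3.2]{Del}. All filtrations are finite. Two decreasing filtrations $F,\bar F$ of $H$ are \emph{$w$-opposed} if $H=F^{a}\oplus\bar F^{w+1-a}$ for all $a$. Equivalently, $H=\bigoplus_{a+b=w}H^{a,b}$ with $F^{s}=\bigoplus_{a\geq s}H^{a,b}$ and $\bar F^{s}=\bigoplus_{b\geq s}H^{a,b}$; in that case $H^{a,b}=F^{a}\cap\bar F^{b}$. The spectral sequence of a filtered complex $(A,F)$ degenerates at $E_{1}$ if and only if $d$ is \emph{strict}, that is, $dA\cap F^{s}=dF^{s}$ for all $s$.

Let $H$ be a module with a conjugation and a filtration $F$, and let $\bar F$ be the conjugate filtration. We have a Hodge structure of weight $w$ mod $\tau$ if $F$ and $\bar F$ are $w$-opposed mod $\tau$. Given also a real increasing filtration $W$, we have a mixed Hodge structure mod $\tau$ if $F$ induces a Hodge structure of weight $w$ on every $Gr^{W}_{w}H$.

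\subsection{A lemma on double complexes.}\label{algebra}
In this subsection we work in an arbitrary abelian category. The Freyd--Mitchell theorem \cite[1.6.1]{Wei} allows us to argue with elements.

\begin{definition}
Let $(A,d',d'')$ be a bounded double complex, and let $F$ and $\bar F$ be its filtrations by the first and the second degree. We call $A$ pure if $d=d'+d''$ is strict for both, and if they are $w$-opposed on $H^{w}(A)$ for every $w$.
\end{definition}

\begin{lemma}[{\cite[\S 5]{DGMS}}]\label{ddbar}
If $A$ is pure, then $d''(\Ker d')\subset\im d'$, and the complex $(\im d',d'')$ is acyclic.
\end{lemma}

\begin{proof}
We first show that a $d$-exact element $x\in A^{a,b}$ lies in $\im d''d'$. By strictness, $x=dy=dy'$ with $y\in F^{a}$ and $y'\in\bar F^{b}$. The class of $y-y'$ lies in $H^{a+b-1}=F^{a}\oplus\bar F^{b}$. After changing $y$ and $y'$ by cocycles in $F^{a}$ and $\bar F^{b}$, we may therefore assume $y-y'=dz$. Since $y^{a-1,b}=0$ and $y'^{\,a,b-1}=0$,
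$$x=d''y^{a,b-1}=d''(d'z^{a-1,b-1}+d''z^{a,b-2})=d''d'z^{a-1,b-1}.$$

If $v$ is bihomogeneous and $d'v=0$, this applies to $d''v=dv$ and gives the first assertion. Now let $x=d'v\in A^{a,b}$ with $v\in A^{a-1,b}$, and suppose $d''x=0$. Then $x$ is a cocycle, cohomologous to $x-dv=-d''v\in A^{a-1,b+1}$. Its class lies in $F^{a}H^{a+b}\cap\bar F^{b+1}H^{a+b}=0$. So $x$ is $d$-exact, and hence $x\in d''(\im d')$.
\end{proof}

\begin{proposition}\label{formality}
Let $K_{0},\ldots,K_{n}$ be pure double complexes. Let $\delta:K_{l}^{a,b}\to K_{l-1}^{a,b}$ be morphisms with $\delta^{2}=0$ which anticommute with $d'$ and $d''$. Give
$$K^{k}=\bigoplus_{a+b-l=k}K_{l}^{a,b}$$
the differential $d'+d''+\delta$, and the filtrations $W_{m}$, $F^{s}$, $\bar F^{s}$ defined by $l\leq m$, $a\geq s$, $b\geq s$ respectively.
\begin{enumerate}
\item[i)] The spectral sequence of $W$, in which $E_{1}^{-l,w}=H^{w}(K_{l})$ and $d_{1}$ is induced by $\delta$, degenerates at $E_{2}$.
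\item[ii)] The spectral sequence of $F$ degenerates at $E_{1}$.
\item[iii)] The filtrations $F$ and $\bar F$ of $H^{k}(K)$ induce $(k+l)$-opposed filtrations on $Gr^{W}_{l}H^{k}(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The subobjects $B=\im d'\subset Z=\Ker d'$ of $K$ are graded by $(a,b,l)$ and stable under the three differentials. We thus have morphisms of trigraded objects which are morphisms of complexes:
\begin{equation}\label{zigzag}
K\longleftarrow Z\longrightarrow C=Z/B.
\end{equation}
The complexes $Gr_{F}^{a}Gr^{W}_{l}$ of $B$ and of $K/Z$ are $(B_{l}^{a,\cdot},d'')$ and, through $d'$, $(B_{l}^{a+1,\cdot},-d'')$. They are acyclic by Lemma \ref{ddbar}. Hence both arrows in (\ref{zigzag}) are quasi-isomorphisms on every $Gr_{F}^{a}Gr^{W}_{l}$, and therefore on every $W_{m}$, $F^{s}$ and $F^{s}Gr^{W}_{l}$. They identify the spectral sequences of $W$ and of $F$ from $E_{1}$ on, the filtrations $W$ and $F$ on cohomology, and the filtration $F$ on $E_{1}(W)$.

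On $C$ we have $d'=0$, and $d''=0$ by Lemma \ref{ddbar}. So $C$ is the direct sum over $(a,b)$ of the complexes $(C^{a,b}_{\cdot},\delta)$. Its differential preserves $a$ and lowers $l$ by exactly one. This gives i) and ii) for $C$, and also the following statement.
\begin{quote}
$(*)$ Under the isomorphism $E_{2}^{-l,k+l}\simeq Gr^{W}_{l}H^{k}$, the filtration induced by $F$ from $E_{1}$ agrees with the one induced by $F$ from $H^{k}$.
\end{quote}
Indeed, for $C$ both sides are the sum over $a+b=k+l$ of the homology of $(C^{a,b}_{\cdot},\delta)$ at the place $l$, and both filtrations are given by $a\geq s$. By (\ref{zigzag}), the statements i), ii) and $(*)$ hold for $K$. The hypotheses are symmetric in $d'$ and $d''$, so $(*)$ also holds for $K$ with $\bar F$ in place of $F$.

By purity, $E_{1}^{-l,w}$ is the direct sum of the $F^{a}\cap\bar F^{b}$ with $a+b=w$. The map $d_{1}$ preserves $F$ and $\bar F$, hence each summand. So $E_{2}^{-l,w}$ inherits the decomposition, and the two filtrations it receives from $E_{1}$ are $w$-opposed. Now $(*)$ gives iii).
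\end{proof}

\subsection{The sheaves of $l^{2}$-direct images and of currents.}\label{sheaves}
Let $p:\tilde Y\to Y$ be a covering of a complex manifold. Over a small polydisc $B$ we have $p^{-1}(B)=B\times S$, where $S$ is a free $G$-set. The Hilbert space $V=l^{2}(S)$ is a Hilbert sum of copies of $l^{2}(G)$, and so is an $N(G)$-module with a conjugation. Changes of trivialisation act on $V$ by locally constant unitary operators which respect these structures. The resulting local system with fibre $V$ is $\p\CC$, and $\p\RR$ is its real part.

For a holomorphic vector bundle $E$ on $Y$, the sheaf $\p E$ consists of the holomorphic sections of $p^{*}E$ which are square integrable over the preimage of each compact set. By the Cauchy estimates, in a local frame these are the sections whose coefficients are holomorphic maps $B\to V$.

Let $\cD_{Y}^{a,b}$ be the sheaf of forms of type $(a,b)$ whose coefficients are, locally, $V$-valued distributions, that is, continuous linear maps $C_{c}^{\infty}(B)\to V$. Such a current is determined by its components on the sheets $B\times\{s\}$. Identities between currents can therefore be checked sheet by sheet. We define $\cD_{Y}^{0,b}(E)$ in the same way.

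For $P=d$ or $\dbar$, let $\cL_{P}$ be the subsheaf of currents $T$ such that $T$ and $PT$ have coefficients in $L^{2}_{loc}(B,V)$. When $Y$ is compact, the global sections of $\cL_{P}$ form the domain of $P$ in the square integrable forms on $\tilde Y$. By definition, this complex computes the unreduced $l^{2}$-cohomology. All these sheaves are fine, and all the maps below are $N(G)$-linear.

\begin{lemma}\label{resolution}\leavevmode
\begin{enumerate}
\item[1)] $(\cD_{Y}^{0,\cdot}(E),\dbar)$ and its subcomplex $\cL_{\dbar}$ are resolutions of $\p E$.
\item[2)] $(\cD_{Y}^{\cdot},d)$ and its subcomplex $\cL_{d}$ are resolutions of $\p\CC$.
\item[3)] $(\p\Omega_{Y}^{\cdot},F)\to(\cD_{Y}^{\cdot},F)$ is a filtered quasi-isomorphism. In particular $\p\Omega_{Y}^{\cdot}$ is a resolution of $\p\CC$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may work near $0\in\CC^{n}$, with $E$ trivial. For the euclidean metric, $PP^{*}+P^{*}P$ is a constant multiple of the Laplacian acting on coefficients. Let $h$ be convolution with its fundamental solution, followed by $P^{*}$. Then $Ph+hP=1$ on compactly supported currents. The kernel of $h$ is locally integrable and smooth off the origin. So $h$ sends compactly supported $L^{2}$ forms to $L^{2}_{loc}$ forms, and $hT$ is a smooth $V$-valued form off the support of $T$.

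Let $T$ be a closed germ in one of the complexes, and let $\chi$ be a cut-off function with small support, equal to $1$ near $0$. Then
$$\chi T=P\,h(\chi T)+h(P\chi\wedge T),$$
and the last term is smooth near $0$. Thus $T$ is cohomologous, in the same complex, to a smooth closed germ. In degree zero $T$ is itself smooth, hence constant or holomorphic. In positive degree a smooth closed germ has a smooth primitive, by the Poincar\'e and Dolbeault--Grothendieck lemmas. Their usual proofs (radial integration, and the Cauchy transform in one variable at a time) apply unchanged to functions with values in $V$. This proves 1) and 2). Taking $E=\Omega^{a}$ in 1) gives 3).
\end{proof}

\section{The Hodge to De Rham spectral sequence.}

\subsection{Pure Hodge structures.}\label{purecase}
Let $Y$ be compact and put $A(Y)=\Gamma(Y,\cD_{Y}^{\cdot,\cdot})$. By Lemma \ref{resolution}, the Hodge to De Rham spectral sequence is that of $(A(Y),F)$. Conjugation of currents induces the conjugation of $H^{k}(Y,\p\CC)$, and exchanges the two degrees of $A(Y)$. Since $\tau$ is real, \emph{the covering is $\tau$-pure if and only if $A(Y)$ is a pure double complex mod $\tau$.}

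The metric pulled back to $\tilde Y$ is complete. We use two standard facts about complete metrics \cite[VIII.3]{Dem}, \cite[\S 1]{Gro}. First, with coefficients in any hermitian holomorphic bundle, $\Box=\dbar\dbar^{*}+\dbar^{*}\dbar$ is self-adjoint, and its kernel $\cH_{(2)}$ satisfies
\begin{equation}\label{kodaira}
\Ker\dbar=\cH_{(2)}\oplus\overline{\im\dbar}.
\end{equation}
Second, for a K\"ahler metric and trivial coefficients, $\cH_{(2)}=\bigoplus\cH^{a,b}_{(2)}$ is also the space of square integrable $d$-harmonic forms. It is stable under conjugation and annihilated by $\partial$ and $\dbar$.

\begin{proof}[Proof of Theorem \ref{pure}]
Part 1) follows from Lemma \ref{resolution} by taking global sections. For 2), give $\cH_{(2)}$ the zero differentials. The inclusion $\cH_{(2)}\to A(Y)$ is a morphism of double complexes which commutes with conjugation. By Lemma \ref{resolution} and (\ref{kodaira}), it is injective on $\dbar$-cohomology with cokernel $\overline{\im\dbar}/\im\dbar$. So, mod $\tau$, it is a filtered quasi-isomorphism for $F$, and by conjugation for $\bar F$. Since $\cH_{(2)}$ is pure, so is $A(Y)$.
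\end{proof}

\begin{remark}\label{example}
Degeneration alone does not imply $\tau$-purity, and so would not suffice in Theorem \ref{mixed} even for $D=\emptyset$. Take the covering of an elliptic curve by $\CC$, with $0$ as the only torsion module. After Fourier transform, $\dbar$ and $\partial$ are multiplication by $\xi$ and $\bar\xi$, up to constants. Hence $E_{1}^{0,0}=E_{1}^{1,0}=0$ and $E_{1}^{0,1}\neq0$, and $d_{1}=0$ because $\bar\xi/\xi$ is bounded. The sequence degenerates, but $H^{1}\neq 0$ and $F^{1}H^{1}=0$.
\end{remark}

\subsection{The case of a Galois covering.}

\begin{lemma}\label{multiplier}
Let $p:\tilde Y\to Y$ be a Galois covering of a compact hermitian manifold, and let $\dbar$ act on square integrable forms with values in the pullback of a hermitian holomorphic bundle. For each $\zeta\in\overline{\im\dbar}$ there is a positive injective $r\in N(G)$ with $r\zeta\in\im\dbar$. Consequently $\overline{\im\dbar}/\im\dbar$ is a torsion module for $\tau_{\cU(G)}$ and for $\tau_{\dim}$.
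\end{lemma}

\begin{proof}
Let $P_{m}$ be the spectral projection of $\Box$ for the interval $(0,1/m]$. These projections commute with $N(G)$ and decrease to $0$. By elliptic regularity $P_{1}$ has a smooth $G$-invariant kernel, so its $G$-trace is finite \cite[\S 4]{Ati}. The trace is normal, and therefore $\dim_{N(G)}\im P_{m}\to0$.

Fix $m$ and put $\eta=P_{m}\zeta$. The Radon--Nikodym theorem \cite{Seg} writes the normal positive functional $x\mapsto\langle x\eta,\eta\rangle$ on $N(G)$ as $x\mapsto\tr(x\xi^{2})$, where $\xi\in l^{2}(G)$ is a positive affiliated operator. Thus $\|x\eta\|=\|x\xi\|_{2}$. If $s_{m}\in N(G)$ is the support projection of $\xi$, it follows that $(1-s_{m})\eta=0$ and that $\overline{N(G)\eta}\simeq l^{2}(G)s_{m}$. In particular $\tr s_{m}\leq\dim_{N(G)}\im P_{m}$.

The form $\zeta_{m}=(1-s_{m})\zeta$ is $\dbar$-closed, orthogonal to $\cH_{(2)}$ and annihilated by $P_{m}$. Hence $\zeta_{m}=\Box v$ for some $v$. As $\dbar^{*}\dbar v\in\Ker\dbar\cap\im\dbar^{*}=0$, we get $\zeta_{m}=\dbar u_{m}$ with $u_{m}=\dbar^{*}v$. Choose $c_{m}>0$ with $\sum c_{m}(1+\|u_{m}\|)<\infty$, and set
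$$r=\sum c_{m}(1-s_{m}),\qquad u=\sum c_{m}u_{m}.$$
Since $\dbar$ is a closed operator, $r\zeta=\dbar u$. The projection onto $\Ker r$ lies below every $s_{m}$, so it has trace zero, and $r$ is injective.

Such an $r$ is invertible in $\cU(G)$ and acts injectively on every projective $N(G)$-module. The last assertion follows.
\end{proof}

\section{Mixed Hodge structures on the complement of a divisor.}

\subsection{Local setting.}\label{local}
Let $j:U\to X$ be the inclusion and write $\cM^{\cdot}=\p\Omega^{\cdot}_{X}(\log D)$. For a tuple $I=(t_{1},\ldots,t_{l})$ of distinct indices, put $|I|=l$ and $D_{I}=D_{t_{1}}\cap\ldots\cap D_{t_{l}}$, with $D_{\emptyset}=X$. Sheaves on $D_{I}$ are regarded as sheaves on $X$.

Near a point $x$, renumber the components through $x$ and choose coordinates so that they are $D_{t}=\{z_{t}=0\}$, $1\leq t\leq m$. Put
$$\theta_{t}=\frac{1}{2\pi i}\frac{dz_{t}}{z_{t}},\qquad\theta_{I}=\theta_{t_{1}}\wedge\ldots\wedge\theta_{t_{l}}.$$
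A germ of $\cM$ is a sum of terms $\theta_{I}\wedge\alpha$, with $\alpha$ a holomorphic $V$-valued form. The terms with $|I|\leq l$ span $W_{l}\cM$, and $F^{a}\cM=\cM^{\geq a}$.

The residue along $D_{t}$ is $R_{t}(\theta_{t}\wedge\alpha+\beta)=\alpha_{|D_{t}}$, where $\alpha$ and $\beta$ are logarithmic forms with no pole along $D_{t}$. It is a logarithmic form on $D_{t}$, independent of the choices. The $R_{t}$ anticommute with $d$ and with one another. Set $R_{I}=R_{t_{l}}\circ\ldots\circ R_{t_{1}}$, so that $R_{I}(\theta_{I}\wedge\alpha)=\alpha_{|D_{I}}$ for holomorphic $\alpha$.

\begin{lemma}\label{logarithmic}\leavevmode
\begin{enumerate}
\item[1)] The $R_{I}$, for $I$ increasing and $|I|=l$, give an isomorphism $Gr^{W}_{l}\cM^{a}\simeq\p\Omega^{a-l}_{\uD_{l}}$.
\item[2)] The restriction $\cM^{\cdot}\to j_{*}\cD^{\cdot}_{U}$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
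Every germ in $W_{l}\cM$ can be written uniquely as
\begin{equation}\label{normalform}
\sum_{I\text{ increasing},\ |I|\leq l}\theta_{I}\wedge\alpha_{I},
\end{equation}
where $\alpha_{I}$ is holomorphic and involves neither $z_{t}$ nor $dz_{t}$ for $t\in I$. For existence, expand each coefficient as $f=f_{|z_{t}=0}+z_{t}g$, use $2\pi i\,z_{t}\theta_{t}=dz_{t}$ and $\theta_{t}\wedge dz_{t}=0$, and induct on $l$. For uniqueness, apply $R_{I}$ with $I$ maximal such that $\alpha_{I}\neq0$. This proves 1).

We have $d(\theta_{I}\wedge\alpha_{I})=(-1)^{|I|}\theta_{I}\wedge d\alpha_{I}$. So (\ref{normalform}) splits the stalk $\cM_{x}$ into shifted holomorphic De Rham complexes of the $D_{I}$. By Lemma \ref{resolution}, its cohomology in degree $k$ is $\bigoplus_{|I|=k}\theta_{I}\otimes V$. On the other hand, for a small polydisc $B$ centred at $x$, the complex $\Gamma(B\setminus D,\cD_{U}^{\cdot})$ computes $H^{k}(B\setminus D,V)$. The coefficients are constant because $p$ is trivial over $B$, and $B\setminus D$ retracts onto an $m$-torus. Hence this group is $H^{k}(B\setminus D,\CC)\otimes V=\bigoplus_{|I|=k}\theta_{I}\otimes V$, which proves 2).
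\end{proof}

\subsubsection{The complex of currents.}
Let $\cK_{l}^{a,b}$ be the sheaf of families $T=(T_{I})_{|I|=l}$, alternating in $I$, with $T_{I}\in\cD_{D_{I}}^{a-l,b-l}$. Let $\iota_{*}$ denote the direct image of currents from $D_{(I,t)}$ to $D_{I}$. It raises the type by $(1,1)$ and commutes with $\partial$, $\dbar$ and conjugation. Define
\begin{gather*}
(d'T)_{I}=(-1)^{|I|}\partial T_{I},\qquad(d''T)_{I}=(-1)^{|I|}\dbar T_{I},\\
(\delta T)_{I}=-(-1)^{|I|}\sum_{t\notin I}\iota_{*}T_{(I,t)}.
\end{gather*}
These operators anticommute, and $\delta^{2}=0$ because $T$ is alternating. As in Proposition \ref{formality}, we obtain a complex $\cK^{k}=\bigoplus_{a+b-l=k}\cK^{a,b}_{l}$ with filtrations $W$, $F$, $\bar F$. Conjugation of currents commutes with its differential, preserves $W$, and exchanges $F$ and $\bar F$.

A logarithmic form $\omega$ has locally integrable coefficients, so it defines a current $[\omega]$. We set
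$$\rho:\cM^{\cdot}\to\cK^{\cdot},\qquad\rho(\omega)=([R_{I}\omega])_{I}.$$
If $\omega$ has degree $a$, the components of $\rho(\omega)$ lie in the $\cK_{l}^{a,l}$. Hence $\rho$ preserves the degree and $F$. It preserves $W$ because $R_{I}$ vanishes on $W_{l}$ for $|I|>l$.

\begin{proposition}\label{comparison}\leavevmode
\begin{enumerate}
\item[1)] $\rho$ is a morphism of complexes, and a quasi-isomorphism on each $Gr_{F}^{a}Gr^{W}_{l}$.
\item[2)] The map $\cK^{\cdot}\to j_{*}\cD^{\cdot}_{U}$, $T\mapsto T_{\emptyset|U}$, is a quasi-isomorphism which commutes with conjugation.
\end{enumerate}
\end{proposition}

\begin{proof}
1) In one variable, $d[\theta_{t}]$ is the current of integration on $\{z_{t}=0\}$. The current $[\theta_{I}]$ is a product of such currents in separate variables. The Leibniz rule, applied to $\theta_{I}\wedge\alpha$ on each sheet, gives the residue formula
$$d[\omega]=[d\omega]+\sum_{t}\iota_{*}[R_{t}\omega].$$
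Apply it on $D_{I}$ to $R_{I}\omega$. Since $dR_{I}=(-1)^{|I|}R_{I}d$ and $R_{t}R_{I}=R_{(I,t)}$, we find
$$(-1)^{|I|}\Big(d[R_{I}\omega]-\sum_{t\notin I}\iota_{*}[R_{(I,t)}\omega]\Big)=[R_{I}d\omega].$$
This says that $(d'+d''+\delta)\rho=\rho d$. By Lemma \ref{logarithmic}, the map $Gr_{F}^{a}Gr^{W}_{l}(\rho)$ is the inclusion of $\p\Omega^{a-l}_{\uD_{l}}$ in $(\cD_{\uD_{l}}^{a-l,\cdot},\pm\dbar)$, shifted to begin in degree $a$. It is a quasi-isomorphism by Lemma \ref{resolution}.

2) The map is a morphism of complexes because $(\delta T)_{\emptyset}$ is supported on $D$, and it clearly commutes with conjugation. Its composite with the quasi-isomorphism $\rho$ is the quasi-isomorphism of Lemma \ref{logarithmic}.
\end{proof}

\subsection{Global setting.}

\begin{proof}[Proof of Theorem \ref{mixed}]
Put $K=\Gamma(X,\cK)$. The sheaves $\cK_{l}^{a,b}$ are fine. By Proposition \ref{comparison}, 1), the complex $K$ therefore computes $\HH^{\cdot}(X,\cM)$, together with its filtrations $W$ and $F$ and their spectral sequences. The sheaves $j_{*}\cD^{k}_{U}$ are fine too. So Proposition \ref{comparison}, 2) and Lemma \ref{resolution} give
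$$\HH^{k}(X,\cM)\simeq H^{k}(K)\simeq H^{k}(\Gamma(U,\cD_{U}^{\cdot}))\simeq H^{k}(U,\p\CC).$$
This is 1). The last two isomorphisms commute with conjugation. Hence $W$ is real on $H^{k}(U,\p\CC)$, and the filtration conjugate to $F$ is the one induced by $\bar F$.

Up to the sign of its differentials, $K_{l}=\Gamma(X,\cK_{l})$ is the double complex $A(\uD_{l})$ with both degrees raised by $l$. Thus $H^{k+l}(K_{l})\simeq H^{k-l}_{d(2)}(p^{-1}(\uD_{l}))$. Raising both degrees by $l$ preserves purity, so under the hypothesis of 2) each $K_{l}$ is pure mod $\tau$ (\ref{purecase}). Proposition \ref{formality}, applied in $\Mod(N(G))_{/\tau}$, gives i) and ii). It also shows that $F$ and $\bar F$ are $(k+l)$-opposed on $Gr^{W}_{l}H^{k}=Gr^{W[k]}_{k+l}H^{k}$, which is iii).
\end{proof}

\begin{remark}
The complements given in \cite[\S 4.2]{Din} follow from the same proof. The map $d_{1}$ is a real morphism of Hodge structures, and by $(*)$ the Hodge structures on $E_{2}$ and on $Gr^{W}H^{k}$ agree. Moreover, the splitting (\ref{normalform}) shows that the canonical truncation of $\cM$ in degrees $\leq l$ maps quasi-isomorphically into $W_{l}\cM$. By Lemma \ref{logarithmic}, the filtration $W$ on $H^{k}(U,\p\CC)$ is therefore the Leray filtration of $j$.
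\end{remark}

\subsection{Interpretation in terms of harmonic forms.}

\begin{proof}[Proof of Theorem \ref{galois}]
Each $\uD_{l}$ is compact K\"ahler, and its induced covering is Galois with group $G$. By Lemma \ref{multiplier} and Theorem \ref{pure}, these coverings are $\tau$-pure, and the inclusions $\cH^{k}_{(2)}\to H^{k}_{d(2)}$ are isomorphisms mod $\tau$. Their inverses are the harmonic projections, since these are left inverses. By construction, $d_{1}$ is induced by $\delta$, the alternating sum of the direct images under the inclusions $D_{(I,t)}\to D_{I}$. These direct images are the Gysin maps. The first isomorphism is then the equality $E_{2}=E_{\infty}$.

By Theorem \ref{mixed}, ii), we have $Gr_{F}^{a}H^{a+b}(U,\p\CC)\simeq H^{b}(X,\p E)$ mod $\tau$, where $E=\Omega^{a}_{X}(\log D)$. Choose a hermitian metric on $E$. By Lemma \ref{resolution} and (\ref{kodaira}),
$$H^{b}(X,\p E)\simeq\cH^{0,b}_{(2)}(\tilde X,p^{*}E)\oplus\overline{\im\dbar}/\im\dbar,$$
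and the last summand is torsion by Lemma \ref{multiplier}.
\end{proof}

\end{document}
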